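# Localization and loss of level repulsion in a phason-disordered 2D quasicrystal

Claude

*Autonomous unpublished manuscript*

The pure hopping Hamiltonian is studied on the octagonal tiling and its square approximants, after random phason flips have acted for an arbitrary finite time. We prove that the states near both band edges are exponentially localized, although the disorder lies only in the connectivity. These states make up a finite fraction of the spectrum. In the limit of large approximants their levels do not follow random matrix theory, with or without unfolding: there is no level repulsion, the number variance is at least Poissonian, and a magnetic flux has no effect.

---

A rhombus tiling can be disordered without changing a single bond length. Three tiles that surround a vertex fill a hexagon, which can be filled in just one other way, and exchanging the two fillings is a phason flip. Random flips turn a perfect quasicrystal into a random tiling. For an electron that hops along the edges with unit amplitude, they alter nothing but the connectivity. The question is whether such disorder can localize it.

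Piéchon and Jagannathan [1] diagonalized this Hamiltonian on randomized octagonal approximants with up to 8119 sites. They found the level statistics of the gaussian orthogonal or unitary ensemble (GOE or GUE), according to the flux, and conjectured that the wavefunctions do not decay exponentially. GOE statistics was later found for perfect tilings too, after unfolding and separation of symmetry sectors [2], and in the spacing ratios of both perfect and flipped tilings [3]. Strictly confined states are known at the band center [4]. Scaling theory [5] suggests that two dimensional disordered systems eventually localize, but the studies of flipped or energetically disordered octagonal tilings [6] are numerical.

Proofs of localization, beginning with multiscale analysis [7], mostly concern random potentials. They cover Bernoulli potentials near a band edge [8,9], and a recent preprint treats uniformly distributed potentials on the square lattice at all energies [10]. In these models the levels are monotone in the random variables. The random displacement model is not monotone, but its treatment uses a continuous distribution [11]. A flip is discrete and can move a level either way. To our knowledge no localization theorem has been available for it.

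In this paper we disprove the conjecture of [1], for every nonzero finite duration of the randomization. We also show that random matrix statistics fails on a finite fraction of the levels of large approximants.

We first specify the model. Let $e_j=(\cos\frac{j\pi}4,\sin\frac{j\pi}4)$, $j=0,\dots,3$. Draw the lines $\kappa_j\,e_j\cdot z+\nu_j\in\mathbb Z$, with $\kappa_j>0$ and no three lines concurrent. The dual of this grid is a tiling by unit squares and rhombi, with one vertex for each region [12]. The perfect tiling has all $\kappa_j=1$. The square approximants, with $N=239,1393,8119,\dots$ sites, have $\kappa_0=\kappa_2=1$ and $\sqrt2/\kappa_1=\sqrt2/\kappa_3=7/5,\,17/12,\,41/29,\dots$. They are closed into tori, with arbitrary fluxes through the two holes.

Every three-fold vertex is now flipped at rate one during a time $t$, where $0<t<\infty$ is fixed. On the resulting tiling,
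$$(H\psi)(x)=\sum_{y\sim x}\psi(y).$$
Let $\mathcal T$ be the class of plane tilings each of whose finite patches can be produced from the perfect tiling by finitely many flips. Put $E_*=\sup_{\mathcal T}\|H\|\le8$. We discuss the upper band edge. The lower one follows by changing the sign of $\psi$ on one sublattice, which at most shifts the fluxes.

**Theorem 1.** *For every $t$ there is an interval $J=[E_*-\delta,E_*]$, $\delta>0$, with the following properties. On the randomized infinite tiling, almost surely, the top of the spectrum is $E_*$, and the spectrum in $J$ is pure point with a complete set of exponentially decaying eigenfunctions. On large randomized approximants, the mean number of levels in $J$ is at least $cN$, with $c>0$.*

To describe the statistics, take any interval $J'\subset J$ whose mean number of levels at zero flux is $\mathcal N\ge cN$. Unfold the levels by any nonrandom increasing map of $J'$ onto $[0,\mathcal N]$ with Lipschitz constant at most $\exp(N^{1/200})$. This allows a linear rescaling, as in [1], and also the mean integrated density of states smoothed on any scale $N^{-q}$. Let $n$ be the number of unfolded levels in $[x,x+s]$. Brackets denote the average over tilings and over $x\in[-s,\mathcal N]$, so that $\langle n\rangle\to s$.

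**Theorem 2.** *For all $s>0$ and $0\le\zeta<1$,*
$$\liminf_{N\to\infty}\,\langle\zeta^{\,n}\rangle\ \ge\ e^{-(1-\zeta)s}.\tag{1}$$
*Consequently, up to errors that vanish as $N\to\infty$, the gap probability, the variance $\Sigma^2$ of $n$, and the spacing distribution $P$ satisfy*
$$\mathrm{Prob}(n=0)\ge e^{-s},\qquad \Sigma^2(s)\ge s,\qquad \int_0^sP\ \ge\ \frac{s-1+e^{-s}}{s}.\tag{2}$$
*Changing the fluxes changes the law of $n$ by $o(1)$.*

Each inequality in (2) excludes both the GOE and the GUE. In those ensembles the gap probability has a gaussian tail, $\Sigma^2$ grows logarithmically, and $\int_0^sP=O(s^2)$, whereas our bound behaves as $s/2$.

The proof rests on a finite patch, called a probe, which the flips create with positive density. A probe has finitely many internal states, and any wave that does not vanish on its moving part must respond to them (Lemma 2). Probes also keep the local spectrum away from $E_*$ (Lemma 3), and planarity prevents a wave from avoiding all of them (Lemma 4). These facts replace monotonicity in a multiscale argument (Proposition 5).

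We begin with the patches that flips can create.

**Lemma 1.** *(a) Every grid tiling, with any $\kappa_j>0$, belongs to $\mathcal T$. (b) Each patch of the perfect tiling occurs in every disc of some fixed radius, in the perfect tiling and in all large approximants.*

*Proof.* (a) Let $\nu^0$ be the offsets of the perfect tiling. Take a compactly supported $\chi$ with values in $[0,1]$, equal to 1 on a large disc, such that $(1+|z|)|\nabla\chi|$ is uniformly small. For $0\le a\le1$ consider the integer level curves of
$$\kappa_j^{\,a\chi(z)}\,e_j\cdot z+\nu_j^0+a\chi(z)(\nu_j-\nu_j^0).$$
The gradient stays within an angle $\pi/10$ of $e_j$. Curves of one family therefore stay disjoint, and curves of different families stay transversal. After a small perturbation into general position, the arrangement changes only at finitely many triple crossings, each of which is a flip.

(b) The patch occurs at the origin for an open set of $(\kappa,\nu)$. When all $\kappa_j=1$, translations move $\nu$ densely in $\mathbb R^4/\mathbb Z^4$. By compactness a bounded set of translations suffices for all $\nu$, and also for all nearby $\kappa$. ∎

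The class $\mathcal T$ is closed under flips. It contains the randomized tilings, including the periodic extensions of the approximants, so no level exceeds $E_*$. The choice $\kappa=(1,\sqrt2,1,\varepsilon)$ gives arbitrarily large patches of the dice lattice, whose bonds all join a three-fold to a six-fold site. Hence $E_*\ge\sqrt{18}>4.24$.

The choice $\kappa=(1,\varepsilon,1,\varepsilon)$ gives a large square grid crossed by just one line of each diagonal family. Further flips bend these two lines into arbitrary monotone curves. Make one run horizontally, crossing only three horizontal lines in a large central square. Make the other run vertically, crossing only one vertical line.

In that square the dual graph is $\mathbb Z^2$ with four *kinks*. At a horizontal kink, a site with left, right, upper and lower neighbors $l,r,u,d$ is replaced by two sites, with neighbors $\{l,u,d\}$ and $\{r,u,d\}$. A vertical kink is the same defect rotated. If the kinks are at mutual distances at least 5, then
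$$\|H\|\le4.2<E_*.\tag{3}$$
Indeed, the function equal to $1.2$ on five-fold sites and to 1 elsewhere satisfies $Hh\le4.2\,h$.

Moving a horizontal kink from $(0,0)$ to $(1,0)$ is a single flip. With the flipping vertex deleted, the graph is $\mathbb Z^2$ without the bond between these two sites. In its two positions the vertex couples to
$$A^0=\delta_{(0,1)}+\delta_{(0,-1)}+\delta_{(1,0)},\qquad A^1=\delta_{(1,1)}+\delta_{(1,-1)}+\delta_{(0,0)}.$$

A *probe* is the patch $|x|,|y|\le W$ of this graph, with the vertical kink at $(0,D')$ and the horizontal kinks at
$$\big((j-2)D+k+\epsilon_j,\ j\big),\qquad j=1,2,3,\quad |k|\le2D,\quad\epsilon_j\in\{0,1\}.$$
The constants $D\ll D'\ll W$ will be fixed in this order. The possible kink positions are the *states* $\xi$ of the probe, and its *core* is the region $|x|\le4D$, $0\le y\le4$. Vertices keep their labels under flips, and those that move are called *mobile*. In every state the mobile vertices include all vertices of a strip of tiles of length at least $D$, between rows 1 and 3. We measure a function on a probe by
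$$[\psi]=\|\psi\|_{\rm mobile}+\max_{\xi,\xi'}\|(H_\xi-H_{\xi'})\psi\|.$$
Let $G^*_\xi$ be $(E_*-H)^{-1}$ on the infinite lattice with only the three horizontal kinks.

**Lemma 2.** *For large $D$ there are $\eta,C_0>0$ with the following property. Let $K_\xi$ be invertible real symmetric matrices that equal $E-H_\xi$ in the rows of the core and are otherwise independent of $\xi$. Suppose that $|E-E_*|\le\eta$ and that the core block of each $K_\xi^{-1}$ is within $\eta$ of that of $G_\xi^*$. For real $f$ vanishing on the core, put $\psi_\xi=K_\xi^{-1}f$ and $F_\xi=\langle f,\psi_\xi\rangle$. Then for every $\xi$,*
$$[\psi_\xi]^2\le C_0\max_{\xi'}|F_{\xi'}-F_\xi|.$$

*Proof.* Fix $k$ and consider the eight states $\epsilon\in\{0,1\}^3$. Deleting the three flipping vertices gives a matrix $K^0$ independent of $\epsilon$. By Schur's formula it is invertible for small $\eta$, and the core block of its inverse is within $O(\eta)$ of its infinite-lattice value. Put
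$$g_{ia,jb}=\langle A_i^a,(K^0)^{-1}A_j^b\rangle,\qquad\phi_{ja}=\langle A^a_j,(K^0)^{-1}f\rangle .$$
Restoring the vertices gives
$$F_\epsilon=\text{const}+\phi_\epsilon^{T}(E-g_\epsilon)^{-1}\phi_\epsilon,\tag{4}$$
where the subscript selects the three indices $(j,\epsilon_j)$. We claim that on the infinite lattice at $E_*$, for large $D$, the eight quadratic forms in (4) agree only at $\phi=0$.

The claim implies the lemma. By compactness of the unit sphere of $\mathbb R^6$, it gives $|\phi|^2\le C\max|F_\epsilon-F_{\epsilon'}|$, and this persists for nearby $(E,g)$. The amplitudes of $\psi_\epsilon$ at the flipping vertices and its overlaps with the $A^a_j$ are $O(|\phi|)$. Hence $(H_{\epsilon'}-H_\epsilon)\psi_\epsilon=O(|\phi|)$, and the resolvent identity gives $\psi_{\epsilon'}-\psi_\epsilon=O(|\phi|)$ on the core. Consecutive values of $k$ share a state, so these bounds extend to all states and all mobile vertices.

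To prove the claim we need the propagation between kinks. The Green function of $\mathbb Z^2$ is
$$G_0(x,y)=\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,\frac{\cos(y\theta)\,e^{-|x|\varkappa(\theta)}}{2\sinh\varkappa(\theta)},\qquad2\cosh\varkappa=E_*-2\cos\theta .$$
For fixed $y$, Laplace's method gives $G_0\sim c\,|x|^{-1/2}\lambda^{-|x|}$, with $\lambda=e^{\varkappa(0)}>1$. The numbers $\tau_{ij}=G_0(|i-j|D+1,0)$ thus satisfy
$$\tau_{12}=\tau_{23}=\tau,\qquad\tau^2\ll\tau_{13}\ll\tau\qquad(D\to\infty).\tag{5}$$

Let $\chi$ be the wave $\lambda^x$ scattered by one missing bond, and put $\alpha_a=\langle A^a,\chi\rangle$. The wave is a nonzero limit of positive multiples of Green functions, so $\alpha_a>0$. Put $o_y=\delta_{(1,y)}-\delta_{(0,y)}$ and $b_y=\langle o_y,G_0o_0\rangle$. On functions odd under $x\mapsto1-x$, removing the bond adds $\frac12o_0o_0^T$ to $H$. Therefore $\langle o_y,\chi\rangle=\lambda-1+\frac12b_y\langle o_0,\chi\rangle$. Since $A^1-A^0=o_1+o_{-1}-o_0$,
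$$\alpha_1-\alpha_0=(\lambda-1)\,\frac{1-b_0+b_1}{1-b_0/2}>0 .$$
The sign follows from
$$|b_1|\le b_0=\int\frac{d^2\theta}{4\pi^2}\,\frac{2-2\cos\theta_1}{E_*-2\cos\theta_1-2\cos\theta_2}<\frac12 .$$

Now choose two kinks $i,j$. Restore the vertex of the third in position 0, and write $\tilde g,\tilde\phi$ for the resulting $g,\phi$. Each defect is a finite-rank perturbation of $\mathbb Z^2$, with a finite scattering matrix by (3). In the multiple scattering series, the terms with two or more passages between defects sum to $O(\tau^2)$. By (5) and mirror symmetry,
$$\tilde g_{ia,jb}=\tau_{ij}\,\big(\alpha_a\alpha_{1-b}+o(1)\big)\qquad(i<j),\tag{6}$$
and all the numbers $E_*-\tilde g_{ia,ia}$ tend to one positive limit.

Restoring vertex $i$ in position $a$ gives it the amplitude $v_a=\tilde\phi_{ia}/(E_*-\tilde g_{ia,ia})$. The field at $j$ becomes $\varphi_{jb}(a)=\tilde\phi_{jb}+\tilde g_{jb,ia}v_a$. If $F$ does not depend on the position of $j$, then
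$$\frac{\varphi_{j0}(a)^2}{d_0(a)}=\frac{\varphi_{j1}(a)^2}{d_1(a)},\qquad d_b(a)=E_*-\tilde g_{jb,jb}-\frac{\tilde g_{jb,ia}^{\,2}}{E_*-\tilde g_{ia,ia}}.\tag{7}$$
Let $\sigma_j$ be the length of $\varphi_j(0)\in\mathbb R^2$. This is the field with both other vertices in position 0, so it does not depend on the choice of $i$.

Suppose that all eight values of $F$ agree, that $\sigma_i\ge\sigma_j$, and that $\sigma_i>0$. Then $\tilde\phi_i=\varphi_i(0)+o(\sigma_i)$, and (7) at $i$ gives $|v_0|\sim|v_1|\asymp\sigma_i$. By (6), for $i<j$,
$$\varphi_j(1)-\varphi_j(0)=\tau_{ij}v_1\big[(\alpha_1\pm\alpha_0)(\alpha_1,\alpha_0)+o(1)\big],$$
and for $i>j$ the two $\alpha$'s are exchanged. This vector has length $\asymp\tau_{ij}\sigma_i$, and its direction is bounded away from both diagonals of $\mathbb R^2$.

By (7), $\varphi_j(0)$ lies on one of two lines close to the diagonals, and $\varphi_j(1)$ lies within $O(\tau_{ij}^2\sigma_i)$ of one of the same two lines. Resolving their difference along these lines shows that they use different lines, and that
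$$\sigma_j\asymp\tau_{ij}\,\sigma_i .$$
So if one $\sigma$ is nonzero, all three are. Then $\sigma_1/\sigma_2$ and $\sigma_2/\sigma_3$ are each of order $\tau^{\pm1}$, while $\sigma_1/\sigma_3$ is of order $\tau_{13}^{\pm1}$. This contradicts (5).

Thus all $\sigma_j$ vanish. In the state $000$ the solution is then zero at the three flipping vertices, so deleting them does not change it. Hence $\phi=0$. ∎

Fix $D$ large, and then $D'$ so that the vertical kink changes the core block of $G^*_\xi$ by less than $\eta/10$. We turn to the spectrum near a probe. Consider a tiling in $\mathcal T$ with a family of disjoint probes, in any states. Let $S$ be the set of vertices at distance greater than $\ell_0$ from all of them. The length $\ell_0$ is large and will be chosen last. Until it is fixed, the constants $C,c$ do not depend on it.

**Lemma 3.** *For large $W$ there are $\gamma=e^{-C\ell_0}$ and $0<\delta\le\eta$ such that, for $E\in J=[E_*-\delta,E_*]$,*
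$$K^\circ=E-H+1_S\ \ge\ \gamma .$$
*If $K^\circ$ is restricted to a set containing a probe, the core block of its inverse is within $\eta/2$ of that of $G^*_\xi$.*

*Proof.* Write $Q(\phi)=\langle\phi,(E_*-H)\phi\rangle$, which is nonnegative on every tiling of $\mathcal T$. We first show that for large $W$ a probe can always be improved. Precisely, if $h\ge0$ solves $Hh=E_*h$ in its interior, one can slide a kink and modify $h$ in the interior so that $Q$ decreases by at least $(10/\eta)\|h\|^2_{\rm core}$.

Suppose not, let $W\to\infty$, and normalize $\|h\|_{\rm core}=1$. Neighboring values differ by at most a factor 8. A subsequence therefore converges to a positive solution $h$ on the infinite lattice with four kinks.

Away from the kinks $h$ solves the equation on $\mathbb Z^2$. Subtracting $G_0$ applied to a finitely supported source gives an entire solution $\tilde h$, with $h-\tilde h$ exponentially small at infinity. The minimum principle gives $\tilde h\ge0$, and (3) excludes $\tilde h=0$. Every nonnegative entire solution is a positive mixture of exponentials $\lambda_1^x\lambda_2^y$, with $\lambda_i>0$ and $\sum_i(\lambda_i+\lambda_i^{-1})=E_*$ [13].

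Since $E_*>4$, the function $\tilde h$ grows exponentially in one of the four axial directions, and the ratio of its successive values converges. One of the kinks can slide indefinitely in that direction. Say it is horizontal, the other case being the same. Removing the kink changes $Q$ by a fixed amount. Inserting it at a distant site $x$, with optimal amplitudes on the two new vertices, lowers $Q$ by
$$\frac{(l+u+d)^2+(r+u+d)^2-(l+r+u+d)^2}{E_*}=\frac{(u+d)^2-2lr}{E_*},$$
where the letters now denote values of $h$. The representation of $\tilde h$ gives $u+d\ge(2-o(1))h(x)$ and $lr\sim h(x)^2$. The gain is therefore unbounded. A single finite move then gives the required improvement for all large $W$ in the subsequence, a contradiction.

Write a finitely supported $\phi$ as $h+\phi_0$, where $h$ solves the equation in the probe interiors and $\phi_0$ is supported there. Then $Q(\phi)=Q(h)+Q(\phi_0)$. The function $h^+$ obtained in the same way from $|\phi|$ satisfies $|h|\le h^+$ and $Q(h^+)\le Q(h)$. Improve $h^+$ in all probes at once. The resulting form is still nonnegative, so
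$$Q(\phi)\ge\frac{10}\eta\sum_{\rm probes}\|h\|^2_{\rm core}+Q(\phi_0),\qquad Q(\phi_0)\ge0.04\,\|\phi_0\|^2.\tag{8}$$
In particular $\sum\|\phi\|^2_{\rm core}\le CQ(\phi)$.

For $\phi\ge0$, the residual $e=(E_*-H)\phi$ satisfies $\|e\|^2\le16\,Q(\phi)$, and $\phi(y)\le8\phi(x)+|e(x)|$ whenever $y\sim x$. Every vertex outside $S$ is at most $C\ell_0$ steps from a core. Hence $\sum_{x\notin S}\phi(x)^2\le e^{C\ell_0}Q(\phi)$. Since $Q(|\phi|)\le Q(\phi)$, this gives $E_*-H+1_S\ge2\gamma$.

Finally, insert (8) in the formula $\langle f,K^{-1}f\rangle=\sup_\phi\,(2\langle f,\phi\rangle-\langle\phi,K\phi\rangle)$. At $E_*$, the core block of the inverse lies between $G^P$ and $G^P+\eta/10$, where $G^P$ is that of the isolated probe interior. For large $W$, $G^P$ is within $\eta/5$ of $G^*_\xi$. Since $(1-\delta/\gamma)K^\circ(E_*)\le K^\circ(E)\le K^\circ(E_*)$, it suffices to take $\delta=c\eta\gamma$. ∎

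The next lemma adapts the counting of sign domains, and the choice of threshold, used by Bou-Rabee, Cooperman and Ganguly for planar harmonic functions [14]. Put $R=\ell_0^4$, and let $B(y,r)$ denote a disc.

**Lemma 4.** *Suppose that $B(y,R)$ does not meet $S$, and that a real $\psi$ solves $H\psi=E\psi$ there, with $E\in J$. Then*
$$|\psi(y)|\le e^{C\ell_0^9}\max_{P\subset B(y,R)}[\psi]_P ,$$
*where $P$ runs over probes.*

*Proof.* Suppose not, and put $\Theta=20/\gamma$. The disc has $O(R^2)$ vertices. So there is a positive $\vartheta\ge\max[\psi]_P$ such that $|\psi(y)|>\Theta\vartheta$ and no value of $|\psi|$ in the disc lies in $(\vartheta,\Theta\vartheta]$. Call a vertex *null* if $|\psi|\le\vartheta$, and otherwise positive or negative. Two facts follow.

(i) A null vertex with a non-null neighbor has neighbors of both signs, because $\Theta-7>8$. Call such a vertex *mixed*.

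(ii) For $r\le R/2$, every sign domain in $B(y,r)$, that is, every connected component of vertices of one sign, leaves $B(y,r-1)$. Otherwise the restriction $v$ of $|\psi|$ to it would satisfy $\langle v,(E-H)v\rangle\le8\vartheta\sum v\le(8/\Theta)\|v\|^2$, contrary to Lemma 3.

Call a tile null if all its vertices are null. Near any non-null vertex $x$ there is a probe, and hence a long strip of null tiles. Follow a chain of adjacent tiles from the strip towards $x$. Within distance $2\ell_0$ of $x$, it crosses the boundary of the edge-connected cluster of null tiles containing the strip. Each boundary edge has a mixed endpoint, because the quadrilateral on its other side has a non-null vertex.

This boundary curve has more than 16 edges. A shorter curve could not enclose the strip, and by the argument of (ii) it could not enclose a non-null vertex. Degrees are at most 8, so 17 consecutive edges supply three distinct mixed vertices. Join them by a tree drawn through the null tiles along the curve, and call the result a tripod.

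A tripod is adjacent to at least three sign domains. Otherwise its three mixed vertices would each be joined to the tree, to one positive domain and to one negative domain, giving a $K_{3,3}$ minor in the plane.

Contract $n_T$ disjoint tripods and the $n_D$ domains of $B(y,r)$ to points. Euler's bound for bipartite planar graphs gives $3n_T\le2(n_T+n_D)$, so $n_T\le2n_D$. If $n(r)$ counts the non-null vertices of $B(y,r)$, it follows from (ii) that
$$n(r)-n(r-1)\ge n_D\ge c\,\ell_0^{-2}\,n(r-3\ell_0).$$
Starting from $n(0)=1$ we get $n(R/2)\ge e^{c\ell_0}$. For large $\ell_0$ this exceeds the number of vertices. ∎

We now locate probes in the randomized tiling. Divide space into cells so small that each holds at most one vertex, and give each cell a Poisson clock of rate one. A ring flips the vertex in that cell if it is three-fold. A chain of $n$ successive rings in nearby cells, starting from a given cell, has probability at most $(Ct)^n/n!$. This defines the process in infinite volume and makes dependence on distant clocks exponentially unlikely.

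Group the cells into blocks of a large fixed size. By Lemma 1, for each block and each state $\xi$ there is a list of flips, of bounded length and well inside the block, that creates a probe in state $\xi$. Choose the lists so that their results differ only in the state of the probe. Call the block *active* if its rings during $[0,t]$, in their order, form exactly one of these lists. Flips outside the block cannot interfere. Blocks are active independently, and each state occurs with probability at least some $p=p(t)>0$.

From now on, probes are those of the active blocks. Let $\mathcal F$ record which blocks are active, together with all clocks of the other blocks. Given $\mathcal F$, the only remaining randomness in the tiling lies in the probe states. These are independent, and each state has conditional probability at least $p$. We assign each mobile vertex one of its two positions once and for all, so that bonds have length less than 3.

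The same construction, with larger blocks, creates any patch of $\mathcal T$ with positive density. Take a patch carrying a trial function of mean energy arbitrarily close to $E_*$. The min-max principle then proves the assertions of Theorem 1 about the top of the spectrum and the number of levels.

Call $B(z,\ell)$ *regular at $E$* if the following holds. Whenever $\phi$ solves $H\phi=E'\phi$ in the disc, with $|E'-E|\le e^{-\ell}$, and is orthogonal to all eigenfunctions of $H$ supported in the disc,
$$\max_{B(z,\ell/4)}|\phi|\le e^{-m\ell}\max_{B(z,\ell)}|\phi|.$$

**Proposition 5.** *For a sufficiently large fixed $\ell_0$ there is $m>0$ such that the following holds for all large $\ell$. Let $\Lambda$ be a union of $n$ disjoint discs $B(z_i,2\ell)$. Let $E\in J$ depend only on $\mathcal F$ and on the states of probes not contained in $\Lambda$. Then the probability that no $B(z_i,\ell)$ is regular at $E$ is at most $\pi(\ell)^n$, where $\pi(\ell)=\exp[-c(\log\ell)^{3/2}]$.*

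On a torus we use this only when $\Lambda$ has diameter much smaller than the side, so that the flux can be gauged away.

*Proof.* We remove the artificial potential $1_S$ by rank-one steps, revealing probes until each step is seen to be nonresonant. Gradual removal of resonances by nearby discrete variables appears, for potentials, in [15]. The hierarchy of isolated clusters follows [7,16].

Move $E$ within $J$, by less than $e^{-\ell}$, to a transcendental number. Then $E$ minus any rational matrix is invertible. Restrict all operators to $\Lambda$, and reveal the probes not contained in it. Put
$$L_0=\exp(\ell_0^{5/4}),\qquad r_k=L_k^{4/3},\qquad\beta_k=L_k^{3/2},\qquad L_{k+1}=10\beta_k .$$
Any quantity $e^{C\ell_0}$ is less than an arbitrarily small power of $L_0$.

Start from $K=K^\circ$ and $S_0=S\cap\Lambda$. At the beginning of stage $k$ we have $K=E-H+1_{S_k}$. Call $c\in S_k$ isolated if $B(c,\beta_k)\subset\Lambda$ and no point of $S_k$ lies at a distance in $(L_k,\beta_k]$ from it. Choose as *centers* a maximal set of isolated points with mutual distances greater than $L_k$. These distances then exceed $\beta_k$.

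For each center in turn we attempt to remove the potential in $B(c,L_k)$. If the attempt fails, we return to the previous $K$. In either case $B(c,r_k)$ then becomes a *zone*, and all probes meeting it are revealed. The potential left after the stage defines $S_{k+1}$.

Let $Z$ be the union of the zones, including the growing zone of the current attempt, and let $Y=\Lambda\setminus Z$. The matrix $K-K^\circ$ will always be supported in $Z\times Z$. We maintain the following property, for *all* states of the unrevealed probes:
$$K^{-1}=(K^\circ)^{-1}+\sum\pm\,\theta\theta^T\quad\text{on }Y\times Y,\qquad|\theta(y)|\le\frac{L_j^{-1}}{(1+|y-c|)^{3}}.\tag{9}$$
Here each center $c$ of stage $j$ contributes at most $CL_j$ vectors $\theta$. The property persists when $Y$ shrinks.

The sum in (9) has kernel at most $CL_0^{-1}(1+|y-y'|)^{-3}$. By Lemma 3, Lemma 2 therefore applies to every unrevealed probe. Moreover, with $\Gamma=e^{C\ell_0}$ and $\mu=c\gamma$,
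$$|K^{-1}(y,y')|\le\Gamma(1+|y-y'|)^{-3}\qquad(y,y'\in Y),\tag{10}$$
$$\|1_Y\,e^{\mu\omega}K^{-1}e^{-\mu\omega}\,1_Y\|\le\Gamma.\tag{11}$$
In (11), $\omega$ is any 2-Lipschitz function that is constant across each bond meeting $Z$. To see this, note that conjugation changes $K$ by a matrix of norm $O(\mu)$ supported in $Y\times Y$, while $\|1_YK^{-1}1_Y\|\le2/\gamma$. The Neumann series thus converges. The same Combes–Thomas argument gives exponential decay of $(K^\circ)^{-1}$, and hence (10).

Suitable functions $\omega$ are obtained by collapsing the zones. For each completed center $c$ of stage $j$, let $\Phi_j$ map $B(c,2r_j)$ to $c$ and stretch the rest of $B(c,\beta_j/2)$ linearly in the radius. Elsewhere let $\Phi_j$ be the identity. It moves points by at most $2r_j$ and has Lipschitz constant at most $(1-4r_j/\beta_j)^{-1}$. So $\Phi=\Phi_k\circ\dots\circ\Phi_0$ is 2-Lipschitz and is constant on the $2R$-neighborhood of every completed zone.

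For the current center put $\rho(y)=|\Phi(y)-c|$. This differs from $|y-c|$ by at most $3r_k$ everywhere, and by at most $L_k$ where either is below $\beta_k/4$. The growing zone is $\{\rho\le a\}$, with $a=3L_k$ initially.

An attempt has three parts. We cut the $O(L_k)$ bonds leaving $B(c,L_k)$, remove the potential inside, and restore the bonds. The middle operation does not affect $K^{-1}$ on $Y$. The other two consist of $O(L_k)$ steps $K\to K-ff^T/q$, with $f=\delta_x\pm\delta_{x'}$ and $q=\pm2$. Such a step adds to the inverse the term
$$\frac{\psi\psi^T}{q-F},\qquad\psi=K^{-1}f,\quad F=\langle f,\psi\rangle.\tag{12}$$
We describe a trial which increases $a$ by $w=L_k^{1/10}$. With conditional probability at least $\Gamma^{-7}$, it shows that (12) is admissible in (9).

Let $\xi$ now denote the states of all unrevealed probes, and fix a reference configuration $\xi^0$. Let $M$ be the largest value of $[\psi_{\xi^0}]_P$ over unrevealed probes, attained at $P_0$. The resolvent identity and (10) give, for any $\xi,\xi'$,
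$$[\psi_\xi]_P\le C\Gamma\sum_{P'}\big(1+\mathrm{dist}(P,P')\big)^{-3}\,[\psi_{\xi'}]_{P'} .$$
Taking $\xi'=\xi^0$ shows that $[\psi_\xi]_P\le C\Gamma M$ for all $P$. Now exchange the two configurations and take $P=P_0$. Probes farther than $\Gamma^3$ contribute at most $CM/\Gamma$. Thus, for every $\xi$,
$$[\psi_\xi]_{P}\ge M/\Gamma^2\quad\text{for some unrevealed $P$ within distance $\Gamma^3$ of $P_0$.}\tag{13}$$

Consider the endpoints of the bonds leaving $\{\rho\le a+5R\}$. They are farther than $R$ from $Z$, because $\rho$ is 2-Lipschitz and is constant near completed zones. They are also farther than $R$ from $S$, because $c$ is isolated. Lemma 4 bounds $|\psi_\xi|$ there by $e^{C\ell_0^9}M$.

Cut off $\psi_\xi$ along these bonds, and apply (11) to its outer part with $\omega=(\rho-a-6)_+$. Since $\mu w\gg\ell_0^9+\log r_k$, we obtain for every $\xi$
$$|\psi_\xi(y)|\le M\,e^{-\mu(\rho(y)-a)/2}\qquad(y\in Y,\ \rho(y)\ge a+w/2).\tag{14}$$
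If $M=0$, the term (12) vanishes on the new $Y$ and the trial succeeds. Otherwise (14) forces the probe in (13) to lie in $\{\rho\le a+w\}$.

Reveal the probes meeting this set, keeping the others at $\xi^0$. Call the outcome good if $|q-F|\ge M^2/\Gamma^5$. By (13) and Lemma 2, every bad outcome becomes good when one probe within $\Gamma^3$ of $P_0$ is changed. Each good outcome arises in this way from at most $C\Gamma^6$ bad ones, each at most $1/p$ times as likely. A good outcome therefore has probability at least $\Gamma^{-7}$.

Changing the probes that remain unrevealed changes $F$ by $\langle\psi_{\xi'},(H_{\xi'}-H_\xi)\psi_\xi\rangle$. By (14) this is at most $Cr_k^2\mu^{-2}e^{-\mu w}M^2\le M^2/(2\Gamma^5)$. After a good outcome, therefore, $\theta=\psi/|q-F|^{1/2}$ is bounded by $2\Gamma^{5/2}e^{-\mu(\rho-a)/2}$ on the new $Y$, whatever the remaining states. This implies the bound in (9), and we carry out the step.

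Allow $\lfloor w\rfloor$ trials per step, and declare the attempt failed if they are all bad. Then $a$ never exceeds $CL_kw^2<r_k/2$. Given the past, an attempt fails with probability at most
$$CL_k\,e^{-\lfloor w\rfloor/\Gamma^7}\le\exp(-L_k^{1/20}).$$

We next show that $S_k$ is sparse. Put $\pi_k=\exp[-(\log L_k)^{3/2}]$. Take $n$ points with mutual distances at least $L_k/2$, each at least $L_k$ inside $\Lambda$. We claim that $S_k$ meets the unit discs around all of them with probability at most $\pi_k^n$.

For $k=0$, each point requires $c\ell_0^2$ inactive blocks of its own, and $e^{-c\ell_0^2}\le\pi_0$. A point survives stage $k$ only if another point of $S_k$ lies at a distance in $(L_k,\beta_k]$, or if the attempt containing it fails. For well separated survivors, these pairs are separated and these attempts are distinct. Summing over the alternatives bounds the probability at stage $k+1$ by
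$$\big(C\beta_k^2\pi_k^2+\exp(-L_k^{1/20})\big)^n\le\pi_{k+1}^n ,$$
since $(3/2)^{3/2}<2$. This proves the claim, and we now fix $\ell_0$.

Let $k$ be the largest index with $L_k\le\ell^{1/5}$, and stop before stage $k$. The probability that $S_k$ meets every $B(z_i,\ell)$ is at most $(C\ell^2\pi_k)^n\le\pi(\ell)^n$. It remains to show that a disc $B(z,\ell)$ missing $S_k$ is regular. On such a disc $K=E-H$.

Divide $Z$ into pieces according to the value of $\Phi$. A piece $X$ has at most $CL_k^2$ vertices, and distinct pieces are more than $R$ apart. If $v$ is supported in $X$ and is orthogonal to the eigenfunctions supported in $X$, then
$$\|v\|\le e^{C|X|^2}\,\|(E'-H)v\|\qquad(|E'|\le9).\tag{15}$$
This follows from integrality, as in [17]. Let $T$ be the coupling from $X$ to its complement. The matrix $\sum_{j<|X|}H_X^jT^TTH_X^j$ is nonnegative, has integer entries, and has norm at most $e^{C|X|}$. Its kernel is spanned by the eigenfunctions supported in $X$. The product of its nonzero eigenvalues is a positive integer, so each of them is at least $e^{-C|X|^2}$. Finally, $\|TH_X^jv\|\le e^{C|X|}\|(E'-H)v\|$ for $j<|X|$, which gives (15).

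Now put $\rho=|\Phi-z|$ and let $\chi$ be the indicator of $\{\rho\le\ell/2\}$. Take $y\in Y$ and a piece $X$ in this set. The function $1_XK^{-1}\delta_y$ is orthogonal to the eigenfunctions supported in $X$, since these are eigenvectors of $K$ vanishing at $y$. Its image under $E-H$ is determined by $\delta_y$ and $1_YK^{-1}\delta_y$, and has norm $O(\Gamma)$. Thus (15) gives $\|\chi K^{-1}\delta_y\|\le\exp(C\ell^{4/5})$.

Let $\phi$ be as in the definition of regularity, with maximum 1 on the disc. Then $K\chi\phi=(E-E')\chi\phi+e$, where $\|e\|\le C\ell$ and $e$ is supported in $Y$ near $\rho=\ell/2$. For $y\in Y$ with $\rho(y)\le\ell/3$, the preceding bound and (11) give
$$|\phi(y)|\le e^{-\ell/2}+C\ell\,e^{-\mu\ell/7}.$$
Applying (15) to $1_X\phi$ extends this to the pieces meeting $B(z,\ell/4)$, at the cost of a factor $\exp(C\ell^{4/5})$. The disc is therefore regular with $m=\mu/10$. ∎

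The passage from one energy to all energies uses the two-step reduction of Bourgain and Kenig [8] and of Germinet and Klein [18].

**Lemma 6.** *Fix a point $z$. Except with a probability that decreases faster than any power of $L$, the following holds for all $E\in J$. Let $\phi$ solve $H\phi=E\phi$ and be orthogonal to all eigenfunctions whose support has diameter at most $L$. Suppose that $|\phi|\le L^{300}$ on $B(z,2L^{100})$ and that $|\phi|\ge1$ somewhere in $B(z,L/2)$. Then*
$$|\phi(x)|\le e^{-m|x-z|/4}\qquad(4L\le|x-z|\le L^{100}).$$

*Proof.* Put $\ell_1=L^{1/5}$ and $\ell_2=L^{1/10}$. Draw $\lceil\ell_1\rceil$ circles around $z$, spaced by $5\ell_1$, with radii between $2L/3$ and $3L/4$. Mark points at roughly unit spacing on each. For a fixed energy, the probability that every circle has a marked point whose $\ell_1$-disc is irregular is at most $(CL\,\pi(\ell_1))^{\ell_1}$. This remains negligible when summed over a net of energies of spacing $e^{-\ell_1}$.

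So for every $E\in J$ there is a circle near which $|\phi|\le L^{300}e^{-m\ell_1}$. Cutting off $\phi$ there shows that $E$ is within $e^{-\ell_2}$ of an eigenvalue of $H$ restricted to $B(z,L)$.

There are $O(L^2)$ such eigenvalues, and they depend only on $\mathcal F$ and on the probes meeting that disc. Replace each by the nearest point of $J$. By Proposition 5, except with probability $CL^{202}\pi(\ell_2)$, all $\ell_2$-discs centered on a unit grid in $2L\le|x-z|\le2L^{100}$ are regular at all these energies. Iterating the regularity bound $\lfloor|x-z|/(3\ell_2)\rfloor$ times proves the lemma. ∎

*Proof of Theorem 1.* The closed span of the finitely supported eigenfunctions is invariant under $H$ and already has the required basis. Apply the generalized eigenfunction expansion [19] to its orthogonal complement. For spectrally almost every $E$ there, it gives a nonzero solution $\phi=O(1+|x|^2)$ orthogonal to all finitely supported eigenfunctions. Normalize it to equal 1 at some vertex.

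By the Borel–Cantelli lemma, almost surely the conclusion of Lemma 6 holds at $z=0$ for all large integers $L$. Every such solution with $E\in J$ therefore decays exponentially. There are only countably many eigenvalues, so the spectrum in $J$ is pure point. The same bound applies to each eigenfunction in the complement. ∎

*Proof of Theorem 2.* Following Molchanov and Minami [20], we compare the spectrum with a superposition of independent spectra. Take $L=N^{1/150}$, so that $L^{100}$ exceeds the diameter of the torus.

In each eigenspace with energy in $J$, choose a maximal independent set of eigenfunctions with supports of diameter at most $L$. Complete it by an orthonormal basis of its orthogonal complement. Apply Lemma 6 at all points of a unit grid. With probability $1-o(1)$, every normalized basis function is $O(e^{-cL})$ beyond distance $5L$ from some center.

Cover all but $o(N)$ sites by squares of side $L^2$, centered at vertices of the unflipped approximant and separated by at least $10L$. With probability $1-o(1)$, the tiling in each square is the one obtained by running only the flips within distance $L$ of it. The tilings defined by these truncated processes are independent. The law of each depends only on the surrounding unflipped patch, which we call its type.

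A type is determined by the orientations of $O(L^6)$ triples of grid lines, and these are signs of affine functions of the four offsets. There are thus $O(L^{24})$ types. Discard the squares whose type occurs fewer than $N^{1/2}$ times. They contain $O(N^{1/2}L^{28})=o(N)$ sites. Let $H'$ be the direct sum of the Hamiltonians of the remaining squares, and let $n'$ be its level count. The spectrum of $H'$ does not depend on the flux.

Consider the span of the basis functions centered at least $10L$ inside one square. Up to errors $O(e^{-cL})$, restriction to the square is an isometry on this span and intertwines $H$ with $H'$. For Hermitian $A,B$ and an isometry $V$, the eigenvalues of $B$ can be matched to distinct eigenvalues of $A$ within $\|AV-VB\|$ [21]. These levels of $H$ therefore have distinct partners in $H'$, at unfolded distance $o(1)$. The other basis functions span a space on which restriction to a set of $o(N)$ sites is injective, so their number is $o(N)$.

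Ignore the windows that overlap an end of $[0,\mathcal N]$, which have probability $o(1)$. Over the other windows, the matching shows that $(n-n')_+$ has mean $o(1)$. Up to a gauge transformation $H-H'$ has rank $o(N)$, so their counting functions differ by $o(N)$ and $n-n'$ has mean $o(1)$ as well. Hence
$$\mathrm{Prob}(n\ne n')\to0,\qquad\langle n'\rangle\to s.$$
This proves the independence of the flux.

For a fixed window, $n'=\sum_jX_j$ is a sum of independent counts. Let $\bar n$ be its mean. Each type is repeated at least $N^{1/2}$ times, so $\mathbb EX_j\le\bar nN^{-1/2}$. If $\bar n\le N^{1/8}$, then
$$\mathbb E\,\zeta^{\,n'}\ge\prod_j\big(1-(1-\zeta)\,\mathbb EX_j\big)\ge e^{-(1-\zeta)\bar n}-o(1).$$
For larger $\bar n$ the final bound is trivial. Averaging over windows and using Jensen's inequality gives (1).

The first inequality in (2) is the case $\zeta=0$. Next use
$$\zeta^n\le1-(1-\zeta)n+\tfrac12(1-\zeta)^2n(n-1).$$
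Letting $N\to\infty$ and then $\zeta\to1$ gives $\liminf\langle n(n-1)\rangle\ge s^2$, which is the second inequality. Finally, if $s_i$ are the unfolded spacings, then
$$\int(n-1)_+\,dx=\sum_i(s-s_i)_+\le s\,\#\{i:s_i<s\}.$$
Since $\langle(n-1)_+\rangle=\langle n\rangle-1+\mathrm{Prob}(n=0)$, the third follows. ∎

To summarize, phason flips alone produce Anderson localization on the octagonal tiling, however short the time for which they act. On a finite fraction of the spectrum they leave neither level repulsion, nor logarithmic rigidity, nor a GOE to GUE crossover.

The interval supplied by the proof is very narrow and the sizes required are very large, so there is no conflict with the numerical data of [1,3] at accessible sizes. We have not proved equality in (1), which would require control of degenerate and nearly degenerate levels localized at the same place. The theorems also leave open the interior of the band, the perfect tiling, and the equilibrium ensemble in which $t\to\infty$ before $N\to\infty$.
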